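\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\JJ}{\mathscr{J}}
\newcommand{\II}{\mathscr{I}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}

\title{A short proof of the Landau--Ginzburg mirror theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
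He, Li, Shen and Webb proved that the FJRW theory of an invertible polynomial with no chain variable of weight $1/2$ agrees, in every genus, with the Saito--Givental theory of the transposed polynomial. We give a short proof. A count of weights lifts the Jacobi relations of the mirror to quantum differential equations. This replaces the case-by-case reconstruction of correlators, and only concave invariants need to be computed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Landau--Ginzburg (LG) mirror symmetry compares two theories attached to singularities. The A-model is the intersection theory of Fan, Jarvis and Ruan \cite{FJR}, known as FJRW theory. The B-model consists of K.~Saito's theory of primitive forms \cite{S1} in genus zero and Givental's formula \cite{G2} in higher genus.

The mirror pairs are those of Berglund and H\"ubsch \cite{BH}. Let $W$ be a quasihomogeneous polynomial in $N$ variables, with an isolated critical point and no monomial $x_ix_j$, $i\ne j$. It is \emph{invertible} if it has exactly $N$ monomials. Its exponents then form an invertible matrix $E$, and transposing $E$ gives the mirror polynomial:
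\[
W=\sum_{i=1}^N\prod_{j=1}^N x_j^{E_{ij}},\qquad
W^T=\sum_{j=1}^N M_j,\quad M_j=\prod_{i=1}^N x_i^{E_{ij}}.
\]
Let $G_W\subset(\CC^\times)^N$ be the group of all diagonal symmetries of $W$.

\begin{conjecture}[LG mirror symmetry]\label{conj}
For a suitable primitive form, a linear change of variables identifies the Saito--Givental potential of $W^T$ with the FJRW potential of $(W,G_W)$, in all genera.
\end{conjecture}

Krawitz \cite{K} identified the two Frobenius algebras when $W$ has no chain variable of weight $1/2$. The conjecture was proved for simple singularities in \cite{FJR}, for simple elliptic ones in \cite{KS,MS}, and for exceptional unimodular ones in \cite{LLSS}. The general result, which we reprove here, is the following.

\begin{theorem}[He--Li--Shen--Webb \cite{HLSW}]\label{main}
Conjecture \ref{conj} is true for every invertible polynomial with no chain variable of weight $1/2$.
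\end{theorem}

Two steps account for most of the original proof.

\begin{enumerate}[leftmargin=*]
\item \emph{Reconstruction.} All genus zero correlators are reduced by the WDVV equations to a short list of four-point correlators. This takes a splitting principle for sums of polynomials, followed by long separate case analyses for chains and loops \cite[\S5, \S7]{HLSW}. The later mirror theorem for matrix factorizations \cite{HPSV} relies on the same reconstruction, with a somewhat shorter argument for chains.

\item \emph{Nonconcave correlators.} Some correlators on the list are not concave. Their evaluation uses Gu\'er\'e's formula for the Polishchuk--Vaintrob class \cite{Gu}, the comparison of virtual classes in \cite{CLL}, and a seven-point number from \cite{D4}.
\end{enumerate}

We avoid both steps by working with relations rather than with individual correlators. After its squares are split off, $W^T$ becomes a polynomial $f$ whose variables have weights less than $1/2$. Identify the FJRW ring with the Jacobi algebra of $f$. Deform its product only in the directions of the generators $x_i$, with coordinates $t_i$, and put $D_i=z\,\partial/\partial t_i+x_i\star$. The element $(\partial f/\partial x_i)(D)\,1$ vanishes at $t=z=0$ and has weight less than $1$. But $z$ has weight $1$, and each $t_k$ has weight greater than $1/2$. So this element is independent of $z$ and linear in $t$. We show that, after a rescaling,
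\begin{equation}\label{key}
\frac{\partial f}{\partial x_i}(D)\,1=-t_i .
\end{equation}
These are the differential equations of the oscillatory integrals $\int e^{(f+\sum t_ix_i)/z}dx$, and the theorem follows from them. The proof has the following ingredients.

\begin{itemize}[leftmargin=*]
\item (Good basis): An FJRW sector lies in a single degree. As a result every monomial basis of the Jacobi algebra is good (Proposition \ref{good}).
\item (Quantum Jacobi relations): The grading and the commutativity of the $D_i$ give \eqref{key} up to one constant for each atomic summand of $W$ (Proposition \ref{relations}). The summand $x_1^2x_2+x_2^2x_1$ has two constants.
\item (Concave formula): Each constant is read off from a concave correlator (Proposition \ref{constant} and Appendix \ref{app}).
\item (Reconstruction): The $J$-function in the directions $x_i$ determines the whole Frobenius manifold (Section \ref{sec-unique}).
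\end{itemize}

Like \cite{HLSW}, we take as given the axioms of FJRW theory with Chiodo's formula, Krawitz's ring isomorphism, Saito's theory in its perturbative form, and the passage from genus zero to all genera. These are stated in Section \ref{review}. No result proved in \cite{HLSW} or \cite{HPSV} is used.

Several ideas do come from \cite{HLSW}: the use of diagonal symmetries to control the higher residue pairing, the correlator in Case 1 of Proposition \ref{constant}, and the appeal to a seven-point correlator in the appendix. The uniqueness of the equivariant good section also appears in Tu's work \cite{Tu}. Lifting relations for degree reasons and using commutators to constrain them are familiar from the quantum cohomology of Fano manifolds \cite{G1,GK}. Section \ref{sec-unique} combines Birkhoff factorization \cite{CG,Gst} with the reconstruction argument of \cite{KM} and \cite[Lemma 6.2.6]{FJR}. FJRW $J$-functions were computed earlier by quantum Riemann--Roch, in the concave case in \cite{CIR} and for chains in \cite{Gu}.

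\medskip
\noindent{\bf Outline.}
Section \ref{review} recalls the two models. Section \ref{results} reduces Theorem \ref{main} to three statements about $J$-functions. Section \ref{sec-good} treats the good basis, Section \ref{sec-rec} the reconstruction and the quantum Jacobi relations, and Section \ref{sec-comp} the computations on both sides. The loop $x_1^2x_2+x_2^2x_1$ is left to the appendix.

\section{Review of the $A$- and $B$-models}\label{review}

\subsection{A-model: FJRW theory}

By \cite{KrS}, an invertible polynomial is a sum, in disjoint sets of variables, of \emph{atomic} polynomials of the following types, with all $a_i\ge2$:
\begin{itemize}
\item \emph{Fermat:} $x_1^{a_1}$;
\item \emph{Chain:} $x_1^{a_1}x_2+\dots+x_{N-1}^{a_{N-1}}x_N+x_N^{a_N}$, with $N\ge2$;
\item \emph{Loop:} $x_1^{a_1}x_2+\dots+x_{N-1}^{a_{N-1}}x_N+x_N^{a_N}x_1$, with $N\ge2$.
\end{itemize}
In each case $M_j=x_{j-1}x_j^{a_j}$, where $x_0=x_N$ for a loop and $x_0=1$ otherwise. The hypothesis of Theorem \ref{main} says that $a_N\ge3$ in every chain, and we assume it from now on. We call $x_1^2x_2+x_2^2x_1$ the \emph{exceptional loop}.

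The weights of $W$ form the vector $q=E^{-1}(1,\dots,1)^T$. Put $\hat c=\sum(1-2q_i)$ and $J_W=\exp(2\pi\sqrt{-1}\,q)\in G_W$. The \emph{phases} $\theta_i(\gamma)\in[0,1)$ of $\gamma\in G_W$ are defined by $\gamma=\exp(2\pi\sqrt{-1}\,\theta(\gamma))$. The element $\gamma$ is \emph{narrow} if no phase is zero, and \emph{broad} otherwise.

FJRW theory is a cohomological field theory $\Lambda_{g,k}\colon\HH_W^{\otimes k}\to H^*(\Mbar_{g,k})$ on a sum of \emph{sectors} $\HH_W=\bigoplus_{\gamma\in G_W}\HH_\gamma$. Its pairing matches $\HH_\gamma$ with $\HH_{\gamma^{-1}}$. A narrow sector is a line with a generator $\one_\gamma$, and $\langle\one_\gamma,\one_{\gamma^{-1}}\rangle=1$. The flat unit is $1=\one_{J_W}$. We put $\sigma=\one_{J_W^{-1}}$, so that pairing with $\sigma$ extracts the coefficient of $1$.

We write $\langle\xi_1,\dots,\xi_k\rangle=\int_{\Mbar_{0,k}}\Lambda_{0,k}(\xi_1,\dots,\xi_k)$ for the genus zero correlators, $\FF^{\rm FJRW}_{0,W}$ for their generating function, and $\mathscr A_W^{\rm FJRW}$ for the total ancestor potential. We use the following properties \cite[Proposition 2.2.8, Theorems 4.1.8 and 4.2.2]{FJR}.

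\begin{enumerate}[label=(A\arabic*),leftmargin=*]
\item \emph{Dimension.} The space $\HH_W$ is graded, and each sector lies in a single degree. The class $\Lambda_{g,k}(\xi_1,\dots,\xi_k)$ has complex degree $\hat c(g-1)+\sum\deg\xi_r$.

\item \emph{Integer degrees.} The theory is built on orbicurves with line bundles $\LL_1,\dots,\LL_N$ such that $\bigotimes_j\LL_j^{E_{ij}}\cong\omega_{\log}$ for all $i$. Each marked point carries an element of $G_W$, and the two branches at a node carry inverse elements. On a rational component whose special points carry $\gamma_1,\dots,\gamma_k$, the push-forward of $\LL_i$ to the coarse curve has degree
\[
(k-2)q_i-\sum_{r=1}^k\theta_i(\gamma_r)\in\ZZ .
\]
So a correlator with $\xi_r\in\HH_{\gamma_r}$ vanishes unless $\gamma_1\cdots\gamma_k=J_W^{k-2}$.

\item \emph{Sums.} The theory of a disjoint sum $W_1\oplus W_2$ is the tensor product of the theories of $W_1$ and $W_2$, sector by sector.

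\item \emph{Concavity.} A correlator $\langle\one_{\gamma_1},\dots,\one_{\gamma_k}\rangle$ with narrow insertions is \emph{concave} if $H^0(\LL_i)=0$ for all $i$ on every fiber of the universal curve $\pi$. In that case the virtual class is the Euler class of $(\bigoplus_iR^1\pi_*\LL_i)^\vee$, and $\Lambda_{0,k}$ is its push-forward to $\Mbar_{0,k}$ divided by the degree of the forgetful map.
\end{enumerate}

In particular, a narrow three-point correlator equals $1$ when all the degrees in (A2) are $-1$. By Chiodo's formula \cite[Theorem 1.1.1]{C}, the Chern character of $R\pi_*\LL_i$ in genus zero is pulled back from a class on $\Mbar_{0,k}$ that depends only on $q_i$ and the $\theta_i(\gamma_r)$. For a concave four-point correlator in which $R^1\pi_*\LL_i$ has rank $\delta_{ij}$, the formula gives (see \cite[\S2.1]{LLSS})
\begin{equation}\label{chiodo}
2\langle\one_{\gamma_1},\dots,\one_{\gamma_4}\rangle
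=B_2(q_j)-\sum_{r=1}^4B_2(\theta_j(\gamma_r))+\sum_{\Gamma}B_2(\theta_j(\gamma_\Gamma)).
\end{equation}
Here $B_2(y)=y^2-y+\frac16$, the index $\Gamma$ runs over the three nodal curves in $\Mbar_{0,4}$, and $\gamma_\Gamma$ is the element on either branch at the node.

\subsection{B-model: Saito--Givental theory}\label{sec-B}

In this subsection $f$ is any quasihomogeneous polynomial of weight $1$ in $n$ variables with an isolated critical point. Subscripts on $f$ denote partial derivatives, and $\Jac(f)=\CC[x]/(f_1,\dots,f_n)$. The completed Brieskorn lattice is
\[
\Omega^n_{\CC^n,0}[[z]]\big/(df\wedge{}+z\,d)\,\Omega^{n-1}_{\CC^n,0}[[z]].
\]
We write $[h]$ for the class of $h\,dx_1\cdots dx_n$. Thus
\begin{equation}\label{brieskorn}
[hf_i]=-z\,[\partial h/\partial x_i].
\end{equation}
If a set $\BB$ of homogeneous polynomials is a basis of $\Jac(f)$, then the lattice is free over $\CC[[z]]$ on the classes $[\phi]$, $\phi\in\BB$.

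The higher residue pairing $K$ on the lattice \cite{S2} takes values in $z^n\CC[[z]]$, and its leading term is the residue pairing. It is homogeneous when $z$ has weight $1$, and it is invariant under linear symmetries of $f$. The basis $\BB$ is \emph{good} if $K([\phi],[\psi])\in\CC z^n$ for all $\phi,\psi\in\BB$. In that case the span $B$ of the $[\phi]$ determines a primitive form, and hence a Frobenius manifold, with product $\star$, on the base of the universal unfolding \cite{S1}. Its tangent algebra at the origin is $\Jac(f)$ with the residue pairing. Let $\nabla_\xi$ denote the derivative along the flat vector field $\xi\in\Jac(f)$.

\begin{theorem}[{\cite{LLS}, \cite[\S3]{LLSS}}]\label{pert}
Let $\BB\ni1$ be a good basis. There is a unique series $\zeta=\sum_{\phi\in\BB}\zeta_\phi\,\phi$, with $\zeta_\phi\in\CC[[z]][[s]]$, such that
\[
\JJ^B:=\Big[e^{\sum_{\phi\in\BB} s_\phi\phi/z}\,\zeta\Big]\in[1]+z^{-1}B[z^{-1}][[s]].
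\]
It is the expansion of the primitive form determined by $B$. The coefficient of $z^{-1}$ in $\JJ^B$ is $\sum t_\phi[\phi]$, where the $t_\phi=s_\phi+O(s^2)$ are the flat coordinates. Moreover
\begin{equation}\label{primitive}
z\nabla_\xi\nabla_\eta\JJ^B=\nabla_{\xi\star\eta}\JJ^B,\qquad z\nabla_1\JJ^B=\JJ^B .
\end{equation}
\end{theorem}

The equations \eqref{primitive} are Saito's equations for a primitive form, written in a flat trivialization of the Gauss--Manin connection. Multiplying $\zeta$ by a constant scales the metric by the square of that constant, and changes neither $\star$ nor the flat coordinates. The construction does not depend on the coordinates $x$. It is also stable under $f\mapsto f\oplus y^2$: wedging with $dy$ identifies the lattices, the good bases and, up to the scale of the metric, the Frobenius manifolds.

Givental's formula \cite{G2} gives a total ancestor potential at each semisimple point. Milanov \cite{M} proved that its coefficients extend holomorphically to the whole base. The value at the origin is the Saito--Givental potential $\mathscr A^{\rm SG}_{f,\zeta}$.

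\begin{theorem}[{\cite{T}, \cite{M}; see \cite[\S6]{CI}}]\label{genus}
Consider a cohomological field theory with flat unit that is homogeneous as in {\rm(A1)}. Suppose that a graded linear isomorphism identifies its formal Frobenius manifold with the completion at the origin of the Frobenius manifold of $(f,\zeta)$. Then it identifies the total ancestor potential with $\mathscr A^{\rm SG}_{f,\zeta}$.
\end{theorem}

Indeed, the theory shifted to the formal point $t$ is semisimple over the algebraic closure of the fraction field of $\CC[[t]]$. By Teleman's classification its potential is given there by Givental's formula. Both sides of this identity have coefficients in $\CC[[t]]$, so one can set $t=0$.

\subsection{Krawitz's mirror map}

Let $p_i$ be the weight of $x_i$ in $W^T$. For a monomial $\alpha=x^m$ put
\[
\Theta(\alpha)=q+E^{-1}m\in\QQ^N,\qquad \gamma(\alpha)=\exp(2\pi\sqrt{-1}\,\Theta(\alpha))\in G_W .
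\]

\begin{theorem}[\cite{K,A}]\label{krawitz}
There is an isomorphism of graded Frobenius algebras $\Psi\colon\Jac(W^T)\to\HH_W$ with the following properties.
\begin{enumerate}
\item It is the tensor product of such isomorphisms for the atomic summands.
\item $\Psi(\alpha)\in\HH_{\gamma(\alpha)}$ for every monomial $\alpha$.
\item The element $\gamma(x_i)$ is narrow and $\Psi(x_i)=\one_{\gamma(x_i)}$, except when $a_i=2$ and $x_i$ belongs to a Fermat summand or to a loop in two variables.
\end{enumerate}
\end{theorem}

Here the residue on $\Jac(W^T)$ is normalized by a constant factor. For a loop, $\prod_i x_i^{a_i-1}$ has residue $1$.

\subsection{The $J$-function}

Consider a formal Frobenius manifold on a vector space $H$, with flat unit $1$, product $\star$ and potential $\FF=O(t^3)$. Since its Dubrovin connection is flat, there is a unique $L\in\operatorname{End}(H)[z^{-1}][[t]]$ with
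\begin{equation}\label{fund}
L|_{t=0}=\mathrm{id},\qquad z\nabla_\xi L=L\circ(\xi\star)\quad(\xi\in H).
\end{equation}
It has the form $L=\mathrm{id}+L_1z^{-1}+\cdots$, where $\langle L_1\xi,\eta\rangle=\nabla_\xi\nabla_\eta\FF$. The \emph{$J$-function} is $\JJ=L1$.

\section{Main results}\label{results}

Here is the precise form of Theorem \ref{main}. By Proposition \ref{good} below, all monomial bases of $\Jac(W^T)$ are good, and they all determine the same primitive form.

\begin{theorem}[Mirror theorem in all genera]\label{allgenus}
Let $W$ be invertible with no chain variable of weight $1/2$. Let $\zeta$ be a suitable constant multiple of the primitive form of a monomial basis of $\Jac(W^T)$. Then $\Psi$, after a rescaling of the generators, identifies $\mathscr A^{\rm SG}_{W^T,\zeta}$ with $\mathscr A^{\rm FJRW}_W$.
\end{theorem}

The rescaling is $x_i\mapsto e^{-\pi\sqrt{-1}\,p_i}x_i$, as in \cite{HLSW}. An exceptional loop needs a further adjustment, there as here; see Remark \ref{D4remark}. By Theorem \ref{genus} it is enough to treat genus zero.

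\begin{theorem}[Mirror theorem in genus zero]\label{genuszero}
With the same $\zeta$ and the same rescaling, $\Psi$ preserves the pairings and identifies the potential $\FF^{\rm SG}_{0,W^T,\zeta}$ of Saito's Frobenius manifold with $\FF^{\rm FJRW}_{0,W}$.
\end{theorem}

We first remove the squares from $W^T$. Since $M_j=x_{j-1}x_j^{a_j}$ has weight $1$, we have $p_j<1/2$ unless $M_j=x_j^2$. That happens for a Fermat summand $x_1^2$, and for a chain with $a_1=2$, where
\begin{equation}\label{square}
x_1^2+x_1x_2^{a_2}=y^2-\tfrac14x_2^{2a_2},\qquad y=x_1+\tfrac12x_2^{a_2}.
\end{equation}
So $W^T$ is the disjoint sum of some squares and a polynomial $f$ in the remaining variables $x_i$, $i\in I$, and
\begin{equation}\label{half}
0<p_i<\tfrac12\qquad(i\in I).
\end{equation}
From now on $f$ denotes this polynomial, and $H=\Jac(f)=\Jac(W^T)$. We transport FJRW theory to $H$ by $\Psi$. If $I$ is empty, then $H=\CC$ and Theorem \ref{genuszero} is trivial, so we assume that $I\neq\emptyset$.

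The generators $f_i$ of the Jacobi ideal have weights $1-p_i>1/2$. Hence
\begin{equation}\label{inject}
\CC[x_i:i\in I]\longrightarrow H\quad\text{is bijective in weights less than }\tfrac12 .
\end{equation}
Fix a basis $\BB$ of $H$ consisting of monomials in the variables of $f$. By \eqref{inject} it contains $1$ and the $x_i$. Identify the Brieskorn lattice of $f$ with $H[[z]]$ by $[\phi]\mapsto\phi$ for $\phi\in\BB$. Let $T\subset H$ be the subspace of vectors $\sum_{i\in I}t_ix_i$, and define on $T$ the series
\[
\II(t,z)=\Big[e^{\sum_{i\in I}t_ix_i/z}\Big]=\sum_m\frac{t^m}{m!\,z^{|m|}}\,[x^m].
\]

\begin{theorem}\label{three}\leavevmode
\begin{enumerate}
\item For a given pairing, there is at most one formal Frobenius manifold on $H$ whose algebra at the origin is $H$ and whose $J$-function satisfies $\JJ|_T=\II$.
\item On the A-side, $\JJ|_T=\II$ after the rescaling.
\item On the B-side, $\JJ|_T=\II$ for the primitive form of $\BB$.
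\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{genuszero}, given Theorem \ref{three}]
By stability and Proposition \ref{good}, we may replace $W^T$ by $f$ on the B-side. Each of the two pairings is obtained by applying to the product a functional supported on the top weight piece of $H$, which is a line. They are therefore proportional, and we scale $\zeta$ to make them equal. Now (2) and (3) allow us to apply (1).
\end{proof}

\section{Gradings and the good basis}\label{sec-good}

Define the \emph{charge} of $x^m$ to be $E^{-1}m\in\QQ^N/\ZZ^N$, and its \emph{bidegree} to be the pair (weight, charge). Every $M_j$ has bidegree $(1,0)$, and we give $z$ this bidegree as well. Then $W^T$, $f$, the substitution \eqref{square} and the relations \eqref{brieskorn} are bihomogeneous.

\begin{lemma}\label{charge}
Nonzero bihomogeneous elements of $H$ with equal charges have equal weights. So if $0\ne\xi\in H$ is bihomogeneous, any element of $H[z]$ with the bidegree of $\xi$ is independent of $z$.
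\end{lemma}

\begin{proof}
By Theorem \ref{krawitz}(2), the decomposition of $H$ by charge is its decomposition into sectors. Each sector lies in a single degree by (A1).
\end{proof}

\begin{proposition}\label{good}
For $W^T$ and for $f$, every basis of the Jacobi algebra that consists of bihomogeneous polynomials is good. Its span $B$ in the Brieskorn lattice does not depend on the basis.
\end{proposition}

\begin{proof}
Expand the classes of one such basis in terms of another. By Lemma \ref{charge} no positive power of $z$ occurs, so the spans agree.

For each $j$, the substitution $x^m\mapsto\exp(2\pi\sqrt{-1}\,(E^{-1}m)_j)\,x^m$ is a diagonal symmetry, so it preserves $K$. Hence $K([\phi],[\psi])$ can be nonzero only when the charges of $\phi$ and $\psi$ add up to one fixed value, determined by the action on the volume form. Suppose that it is nonzero. Choose a basis element $\psi'$ whose residue pairing with $\phi$ is nonzero. Then $\psi$ and $\psi'$ have equal charges, and so equal weights. Therefore $K([\phi],[\psi])$ has the weight of $K([\phi],[\psi'])$, which is the weight of $z^n$.
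\end{proof}

Since $\BB$ is also a monomial basis of $\Jac(W^T)$, the resulting primitive forms of $f$ and $W^T$ correspond under stabilization.

\section{Reconstruction}\label{sec-rec}

Consider any formal Frobenius manifold on $H$ whose algebra at the origin is $H$. We restrict its product to $T$, so that now $t=(t_i)_{i\in I}$. The operators
\[
D_i=z\frac{\partial}{\partial t_i}+x_i\star\qquad(i\in I)
\]
act on $H[z][[t]]$, and they commute because the Dubrovin connection is flat. For a polynomial $h$ in the variables of $f$, put
\[
Q(h)=\big(h(D)1\big)\big|_{t=0}\in H[z].
\]
Modulo $z$, this is the class of $h$ in $H$. Equation \eqref{fund} gives $L(h(D)1)=h(z\,\partial/\partial t)\JJ$ on $T$. By Taylor's formula, $\JJ|_T=\sum_m t^mQ(x^m)/(m!\,z^{|m|})$. Thus
\begin{equation}\label{taylor}
\JJ|_T=\II\quad\Longleftrightarrow\quad Q(h)=[h]\ \text{ for all polynomials }h.
\end{equation}

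\subsection{Reconstruction from the $J$-function}\label{sec-unique}

\begin{proof}[Proof of Theorem \ref{three}(1)]
Let $P$ be the matrix with columns $\phi(D)1$, $\phi\in\BB$. Its entries lie in $\CC[z][[t]]$, and $P|_{t=0}=\mathrm{id}$ by \eqref{taylor}. So $P$ is invertible over this ring. The columns of $LP$ are the series $\phi(z\,\partial/\partial t)\II$. If $L'$ and $P'$ belong to a second structure, it follows that $L'^{-1}L=P'P^{-1}$ on $T$. The left side is the identity plus negative powers of $z$, and the right side has no negative powers. Hence $L=L'$ on $T$. Comparing coefficients of $z^{-1}$, we see that the two structures have the same correlators $\langle x_{i_1},\dots,x_{i_r},\alpha,\beta\rangle$ for all $\alpha,\beta\in H$.

Suppose that the potentials differ. Let $k\ge4$ be minimal such that the difference $\Delta$ of their $k$-point correlators is nonzero. For a list $\xi$ of $k-3$ insertions, subtracting the two WDVV equations gives
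\[
\Delta(x_i\alpha,\beta,\delta,\xi)+\Delta(x_i,\alpha,\beta\delta,\xi)
=\Delta(\alpha,x_i\beta,\delta,\xi)+\Delta(x_i,\beta,\alpha\delta,\xi).
\]
Among the nonzero values of $\Delta$ on monomials, choose one in which as many arguments as possible are variables. By the first paragraph there are at most $k-3$ such arguments, so we can put all of them in $\xi$. For this $\xi$, the second term on each side vanishes for all $\alpha,\beta,\delta$, by maximality. We may therefore move variables one at a time from the first argument to the second. This gives $\Delta(\alpha,\beta,\delta,\xi)=\Delta(1,\alpha\beta,\delta,\xi)$, which is zero because the unit is flat. This is a contradiction.
\end{proof}

\subsection{Quantum Jacobi relations}

We now specialize to FJRW theory. Give $t_i$ the bidegree of $z/x_i$. In a nonzero $k$-point correlator the weights add up to $\hat c+k-3$ by (A1), and the charges add up to $-2q$ by (A2). So $\star$ preserves bidegrees, and $D_i$ has the bidegree of $x_i$. In particular $Q$ preserves bidegrees.

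\begin{proposition}\label{relations}
Let $x_i$, $i\in I$, belong to the atomic summand $W_1$ of $W$. If $W_1$ is not the exceptional loop, then
\[
f_i(D)1=c\,t_i
\]
for a constant $c$ that is the same for all such variables of $W_1$. If $W_1$ is the exceptional loop, then $f_i(D)1$ is a linear combination, with coefficients in $\CC$, of the two coordinates $t_k$ of $W_1$.
\end{proposition}

\begin{proof}
{\bf Step 1: weights.}
The element $f_i(D)1$ has weight $1-p_i<1$. The weight of $z$ is $1$, and each $t_k$ has weight greater than $1/2$ by \eqref{half}. So $f_i(D)1$ does not involve $z$ and has degree at most one in $t$. Its constant term is the class of $f_i$ in $H$, which is zero. Hence
\[
f_i(D)1=\sum_{k\in I}C_{ik}t_k,\qquad C_{ik}\in H .
\]
The coefficient $C_{ik}$ has the bidegree of $x_k/x_i$. Its weight is less than $1/2$, so we regard it as a polynomial by \eqref{inject}. The diagonal entries $c_k=C_{kk}$ are constants.

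\smallskip
{\bf Step 2: charges.}
The polynomial $x_iC_{ik}$ has weight $p_k<1/2$, and its class lies in the sector of $x_k$. If this sector is narrow, it is spanned by $x_k$. Then $x_iC_{ik}\in\CC x_k$ as polynomials, by \eqref{inject}, and so $C_{ik}=0$ for $i\ne k$.

If the sector is broad, we can number the variables so that $k=2$ in a summand $x_1^ax_2+x_1x_2^2$. By (A3) the sector lies in the Jacobi algebra of this summand, whose monomials of weight $p_2$ are $x_2$ and $x_1^{a-1}$. So the only possible off-diagonal entry in column $k$ is $C_{12}=b\,x_1^{a-2}$, with $b\in\CC$. For $a=2$ this proves the assertion about the exceptional loop.

\smallskip
{\bf Step 3: commutativity.}
We have $C_{ik}=C_{ik}(D)1$, because the weight is too small for $z$ or $t$ to appear. We also have $h(D)\,t_k=t_k\,h(D)+z(\partial h/\partial x_k)(D)$. Applying $h(D)$ to $f_i(D)1$ and setting $t=0$ therefore gives
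\begin{equation}\label{parts}
Q(hf_i)=z\sum_{k}Q\Big(C_{ik}\frac{\partial h}{\partial x_k}\Big).
\end{equation}
For $h=f_l$ the left side is symmetric in $i$ and $l$. The coefficient of $z$ yields
\begin{equation}\label{symm}
\sum_kC_{ik}f_{kl}=\sum_kC_{lk}f_{ki}\quad\text{in }H.
\end{equation}

Suppose first that all variables of $W_1$ are narrow, and let $i$ and $l=i+1$ be indices in $I$ belonging to $W_1$. Then \eqref{symm} reads $(c_i-c_l)f_{il}=0$. Setting all variables except $x_l$ to zero sends the Jacobi ideal into $(x_l^{a_l})$, and sends $f_{il}$ to $a_lx_l^{a_l-1}$. So $f_{il}\ne0$ in $H$, and $c_i=c_l$.

It remains to consider $x_1^ax_2+x_1x_2^2$ with $a\ge3$. Here \eqref{symm} reads
\[
(c_1-c_2)(ax_1^{a-1}+2x_2)+2b\,x_1^{a-1}=0 .
\]
By \eqref{inject} this is an identity of polynomials. Hence $c_1=c_2$ and $b=0$.
\end{proof}

The constants can be expressed by four-point correlators. Let $\lambda(h)$ be the coefficient of $z$ in $\langle Q(h),\sigma\rangle$.

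\begin{lemma}\label{lambda}
The constant term of $C_{ik}$ is $\lambda(x_kf_i)$. For every polynomial $h$,
\[
\lambda(x_kx_lh)=\langle x_k,x_l,h,\sigma\rangle .
\]
\end{lemma}

\begin{proof}
The first claim is \eqref{parts} with $h=x_k$. For the second, put $v=h(D)1$. Then
\[
D_kD_lv=x_k\star D_lv+z\,x_l\star\frac{\partial v}{\partial t_k}
+z\,\frac{\partial(x_l\star)}{\partial t_k}\,v+z^2\frac{\partial^2v}{\partial t_k\partial t_l}.
\]
At $t=0$ the first two terms have no component along $1$, so they pair to zero with $\sigma$. The last two contribute $z\langle x_k,x_l,h,\sigma\rangle+O(z^2)$.
\end{proof}

\section{Computation}\label{sec-comp}

\subsection{A-model computation: concave correlators}

\begin{proposition}\label{constant}
In Proposition \ref{relations}, $c=1$ for every summand other than the exceptional loop.
\end{proposition}

Every monomial of $f$ has degree at least three. So by Lemma \ref{lambda}, the constants attached to $W_1$ are combinations of correlators $\langle x_k,x_l,h,\sigma\rangle$ whose first three insertions come from $W_1$. By (A3), each other summand contributes the factor $\Lambda_{0,4}(1,1,1,\sigma)=1$ to such a correlator. In computing the constants, here and in the appendix, we may therefore assume that $W$ is atomic.

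Call a monomial $\alpha$ \emph{interior} if $\Theta(\alpha)\in(0,1)^N$. In that case write $\one_\alpha=\one_{\gamma(\alpha)}$ and $\one^\alpha=\one_{\gamma(\alpha)^{-1}}$. Their phases are $\Theta_i(\alpha)$ and $1-\Theta_i(\alpha)$. For $\alpha=1$ they are the unit and $\sigma$.

\begin{lemma}\label{box}
If $0\le m_i\le a_i-1$ for all $i$, then $\Theta(x^m)\in[0,1]^N$. If moreover $\Theta_i(x^m)\in\{0,1\}$, then the exponents $m_i,m_{i+1},\dots$ are alternately zero and maximal, in one order or the other. This pattern continues around the whole cycle for a loop, and up to $m_N$ otherwise.
\end{lemma}

\begin{proof}
We have $\Theta_i=(m_i+1-\Theta_{i+1})/a_i$, where $\Theta_{N+1}$ means $\Theta_1$ for a loop and $0$ otherwise. So $\Theta$ is the fixed point of a contraction of $\mathbb R^N$ that preserves $[0,1]^N$. If $\Theta_i=0$, then $m_i=0$ and $\Theta_{i+1}=1$. If $\Theta_i=1$, then $m_i=a_i-1$ and $\Theta_{i+1}=0$.
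\end{proof}

\begin{lemma}\label{concave}\leavevmode
\begin{enumerate}
\item If $\alpha$, $\beta$ and $\alpha\beta$ are interior, then $\one_\alpha\one_\beta=\one_{\alpha\beta}$.
\item Let $\alpha_1,\alpha_2,\alpha_3,\beta$ be interior monomials with $\alpha_1\alpha_2\alpha_3=M_j\beta$. Suppose that $0\le\Theta_i(\alpha_r\alpha_s)\le1+\delta_{ij}$ for all $i$ and all $r<s$. Then
\[
\langle\one_{\alpha_1},\one_{\alpha_2},\one_{\alpha_3},\one^\beta\rangle
=\Theta_j(\beta)-\sum_{r<s}\max\big(0,\Theta_j(\alpha_r\alpha_s)-1\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use $\Theta(\alpha\beta)=\Theta(\alpha)+\Theta(\beta)-q$ and $\Theta_i(M_j\beta)=\Theta_i(\beta)+\delta_{ij}$. For the correlator $\langle\one_\alpha,\one_\beta,\one^{\alpha\beta}\rangle$, all degrees in (A2) equal $-1$. This proves (1).

In (2), the degree of $\LL_i$ on a smooth curve is $-1-\delta_{ij}$. Consider the nodal curve that has $\alpha_r$ and $\alpha_s$ on one component, and put $y=\Theta_i(\alpha_r\alpha_s)$. By (A2), the phases at the node are $\pm y$ modulo $1$, and the degrees on the two components are $\lfloor-y\rfloor$ and $\lfloor y-1-\delta_{ij}\rfloor$. Both are negative unless $y$ is $0$ or $1+\delta_{ij}$. In those two cases one degree is negative, the other is zero, and the phase at the node is zero. A section then vanishes on the negative component, hence at the node, and hence everywhere. So the correlator is concave, $R^1\pi_*\LL_i$ has rank $\delta_{ij}$, and \eqref{chiodo} applies.

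Third differences of a quadratic polynomial vanish, so
\[
B_2(q_j)-\sum_rB_2(\Theta_j(\alpha_r))+\sum_{r<s}B_2(\Theta_j(\alpha_r\alpha_s))
=B_2(\Theta_j(\alpha_1\alpha_2\alpha_3))=B_2(1+\Theta_j(\beta)).
\]
Subtracting the term $B_2(1-\Theta_j(\beta))$ of the fourth marked point leaves $2\Theta_j(\beta)$. Finally, replacing $y\in[0,2]$ by its fractional part lowers $B_2(y)$ by $2\max(0,y-1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{constant}]
{\bf Case 1: a Fermat polynomial, a chain, or a loop with some $a_j\ge3$.}
For the first two types put $j=N$. Then $a_j\ge3$ in all three, since the Fermat polynomial $x_1^2$ has no variable in $I$. Let
\[
\alpha=x_{j-1}x_j^{a_j-2},\qquad X=\langle x_j,x_j,\alpha,\sigma\rangle .
\]

We first show that $X=q_jc$. For a Fermat polynomial or a chain, $f_N=x_Nh$ with $h=a_N\alpha$ in $H$. This remains true if $x_{N-1}$ was removed in \eqref{square}, because then $x_{N-1}=-\frac12x_N^{a_N}$ in $H$. Lemma \ref{lambda} gives $c=a_NX=X/q_N$. For a loop, $x_if_i=\sum_kE_{ik}M_k$, so $\sum_kE_{ik}\lambda(M_k)=c$ for all $i$. Hence
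\begin{equation}\label{allM}
\lambda(M_k)=q_kc\quad\text{for all }k,
\end{equation}
and $\lambda(M_j)=X$ by Lemma \ref{lambda}.

Next we check that $\Psi(\alpha)=\one_\alpha$. By Lemma \ref{box}, the monomials $x_j^l$ and $x_{j-1}x_j^l$ are interior for $1\le l\le a_j-2$. If $x_{j-1}$ is interior too, Lemma \ref{concave}(1) gives the claim. Otherwise $W$ is a loop in two variables with $a_{j-1}=2$. Then $\alpha x_j$ has residue $1$, so $\langle\Psi(\alpha),\one_{x_j}\rangle=1$, and the claim follows again.

Now apply Lemma \ref{concave}(2) to $(\alpha_1,\alpha_2,\alpha_3,\beta)=(x_j,x_j,\alpha,1)$. The pairwise products are $x_j^2$ and $x_{j-1}x_j^{a_j-1}$, and for these $\Theta\in[0,1]^N$ by Lemma \ref{box}. So $X=q_j$, and $c=1$.

\smallskip
{\bf Case 2: a loop with $N\ge3$ and all $a_i=2$.}
Here $E=2+S$ for a cyclic permutation matrix $S$. Its inverse is a multiple of $\sum_{r=0}^{N-1}(-S/2)^r$, so $\rho=(E^{-1})_{23}$ is nonzero. We have $x_1x_2^2=M_2=\sum_i(E^{-1})_{2i}\,x_if_i$. Setting $z=0$ in Proposition \ref{relations} therefore gives
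\[
x_2\star(x_1\star x_2)=c\sum_i(E^{-1})_{2i}\,t_ix_i .
\]
All $x_i$ have weight $1/3$, so $x_1\star x_2=x_1x_2+\ell(t)\cdot1$ for a linear form $\ell$. The $x_i$ span distinct narrow sectors, so $\langle x_i,\one^{x_3}\rangle=\delta_{i3}$. Pair the displayed equation with $\one^{x_3}$ and take the coefficient of $t_3$. The result is
\[
\langle x_3,x_2,x_1x_2,\one^{x_3}\rangle=c\rho .
\]

Since $N\ge3$, the exponents of $x_i$ and of $x_1x_2$ do not alternate around the cycle. These monomials are thus interior, and $\Psi(x_1x_2)=\one_{x_1x_2}$. Apply Lemma \ref{concave}(2) with $j=2$ to $(x_3,x_2,x_1x_2,x_3)$. The pairwise products $x_2x_3$ and $x_1x_2x_3$ are covered by Lemma \ref{box}. The third is $M_2$, for which $\Theta_i=q_i+\delta_{i2}$. So the correlator equals $\Theta_2(x_3)-q_2=\rho$, and $c=1$.
\end{proof}

\begin{remark}
For a loop other than the exceptional one, \eqref{allM} now gives $\langle x_k,x_k,M_k/x_k^2,\sigma\rangle=q_k$ for every $k$. This includes the nonconcave correlators, those with $a_k=2$, which had to be computed separately in \cite{HLSW}.
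\end{remark}

\begin{proof}[Proof of Theorem \ref{three}(2)]
We return to a general $W$. Write each exceptional loop in $f$ as $u^3+v^3$, and treat $u^3$ and $v^3$ as separate summands. By Propositions \ref{relations}, \ref{constant} and \ref{D4}, on each summand we have $f_i(D)1=ct_i$ with $c\ne0$.

Replace $\Psi(x_i)$ by $\nu^{p_i}\Psi(x_i)$ on this summand, for some $\nu\neq0$ with a chosen logarithm. This composes $\Psi$ with a bigraded algebra automorphism of $H$. The new operators and coordinates are $D_i'=\nu^{p_i}D_i$ and $t_i'=\nu^{-p_i}t_i$. As $f_i$ has weight $1-p_i$, we get $f_i(D')1=\nu c\,t_i'$. Take $\nu=-1/c$; for $c=1$ this is the rescaling stated in Section \ref{results}. Now \eqref{key} holds, and \eqref{parts} becomes
\[
Q(hf_i)=-z\,Q(\partial h/\partial x_i).
\]
This is the relation \eqref{brieskorn} of the Brieskorn lattice. Also $Q(\phi)=\phi=[\phi]$ for $\phi\in\BB$, by Lemma \ref{charge}. Every homogeneous polynomial is a linear combination of elements of $\BB$ and of homogeneous multiples of the $f_i$. Induction on the weight thus gives $Q(h)=[h]$ for all $h$, and \eqref{taylor} finishes the proof.
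\end{proof}

\subsection{B-model computation: the linear deformations}

\begin{proof}[Proof of Theorem \ref{three}(3)]
By \eqref{half}, a monomial $x^m\neq1$ has weight less than $|m|/2$. So $[x^m]$ involves only powers $z^k$ with $k<|m|/2$. It follows that
\begin{equation}\label{Iexp}
\II=1+z^{-1}\sum_{i\in I}t_ix_i+O(z^{-2}).
\end{equation}
In Theorem \ref{pert}, set $s_{x_i}=t_i$ and set the other $s_\phi$ to zero. Then
\[
\Big[e^{\sum t_ix_i/z}(\zeta-1)\Big]=\JJ^B-\II\in z^{-1}H[z^{-1}][[t]].
\]
The terms of lowest order in $t$ of $\zeta-1$ would have coefficients in both $H[[z]]$ and $z^{-1}H[z^{-1}]$. Hence $\zeta=1$ and $\JJ^B=\II$ on this subspace. By \eqref{Iexp}, its flat coordinates are those of the point $\sum t_ix_i\in T$. Finally, by \eqref{primitive} the operator $\xi\mapsto z\nabla_\xi\JJ^B$ solves \eqref{fund} and sends $1$ to $\JJ^B$. So $\JJ^B$ is the $J$-function.
\end{proof}

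Together with the appendix, this proves Theorem \ref{three}, and with it Theorems \ref{genuszero}, \ref{allgenus} and \ref{main}.

\appendix

\section{The loop $W=x_1^2x_2+x_2^2x_1$}\label{app}

Let $\omega$ be a primitive cube root of unity, and put $x_1=-\omega u-\omega^2v$ and $x_2=-\omega^2u-\omega v$. Then $f=u^3+v^3$ and $H=\CC[u,v]/(u^2,v^2)$. In $H$ we have $x_1x_2=-uv$, so $\langle u,v\rangle=-1$. The variables $x_1$ and $x_2$ have the same bidegree, so Section \ref{sec-rec} applies equally in the coordinates $u,v$.

\begin{proposition}\label{D4}
We have $f_u(D)1=c_ut_u$ and $f_v(D)1=c_vt_v$, with $(c_uc_v)^2=1$.
\end{proposition}

\begin{proof}
Let $w_0,w_1,w_2,w_3$ be the coordinates dual to the basis $1,u,-v,\sigma$. The pairing is $\eta_{03}=\eta_{12}=1$. Subscripts on the FJRW potential $\FF$ denote derivatives in these coordinates. The weight of $\FF$ is $7/3$, and the weights of $w_1,w_2,w_3$ are $2/3,2/3,1/3$. So $\FF_{111}$, $\FF_{112}$, $\FF_{122}$ and $\FF_{222}$ are constant multiples of $w_3$. Write $\FF_{111}=b_1w_3$ and $\FF_{222}=b_2w_3$. The WDVV equation
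\[
2\FF_{123}=\FF_{111}\FF_{222}-\FF_{112}\FF_{122}
\]
shows that $\FF_{123}$ depends only on $w_3$. Hence $\FF_{1123}=\FF_{1223}=0$. It follows that $\FF_{112}=\FF_{122}=0$ and $\FF_{123}=\frac12b_1b_2w_3^2$. Proposition \ref{relations} and Lemma \ref{lambda} now give the two relations, with $c_u=3b_1$ and $c_v=-3b_2$.

Two more WDVV equations read
\[
\FF_{133}=\FF_{111}\FF_{223},\qquad \FF_{333}=\FF_{113}\FF_{223}+\FF_{123}^2 .
\]
Differentiating the first in $w_1$ gives $\FF_{1133}=0$. Exchanging the indices $1$ and $2$ gives $\FF_{2233}=0$. Differentiating the second four times in $w_3$ then gives
\begin{equation}\label{seven}
\langle\sigma,\sigma,\sigma,\sigma,\sigma,\sigma,\sigma\rangle=6(b_1b_2)^2 .
\end{equation}

The derivation of \eqref{seven} used only the pairing, the weights and WDVV. It therefore also applies to the FJRW theory of $x_1^3+x_2^3$, in the basis $1,x_1,x_2,\sigma$. There $b_1=b_2=1/3$, by Case 1 of Proposition \ref{constant} and (A3).

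The left side of \eqref{seven} is the same in the two theories. Indeed, in both we have $q_i=1/3$ and $\LL_i^{3}\cong\omega_{\log}$, and all phases of $\sigma$ are $2/3$. A section of $\LL_i$ vanishes at the marked points. Its cube is thus a section of the dualizing sheaf of a coarse curve of genus zero, and is zero. So both correlators are concave, and by (A4) and Chiodo's formula they are the same integral over $\Mbar_{0,7}$. Hence $(b_1b_2)^2=1/81$ for the loop as well.
\end{proof}

\begin{remark}\label{D4remark}
On this summand the rescaling multiplies $u$ and $v$ by cube roots of $-1/c_u$ and $-1/c_v$. The substitution $(u,v)\mapsto(\mu u,\mu^{-1}v)$ preserves every property of $\Psi$ listed in Theorem \ref{krawitz}, and it multiplies $c_u/c_v$ by $\mu^6$. One may therefore choose the broad generators so that $c_u=c_v$. This is the symmetry between $x_1$ and $x_2$ that is used in \cite{HLSW}. With that choice $c_u$ is a fourth root of unity, and the rescaling multiplies $x_1$ and $x_2$ by a common scalar, as it does there.
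\end{remark}

\end{document}
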